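\documentclass[3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Diffeomorphism Stability for the Nonwindowed Scattering Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chua, Hirn and Little that finite depth $\Lb^q(\R^n)$ scattering transforms, $1<q\le 2$, are stable under $C^2$ diffeomorphisms. An integration by parts against the heat flow replaces Cotlar's lemma, vector-valued singular integrals and interpolation. All exponents, and both continuous and dyadic scales, are treated at once, and the H\"older-type bound known for $q<2$ becomes linear. One further step, which uses the maximal theorem, removes the logarithm and the second derivative from the bound and extends it to Lipschitz deformations.
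\end{abstract}

\end{frontmatter}

\section{Introduction}

A useful representation of a signal should change little when the signal is slightly deformed. This is hard to verify for trained convolutional networks, and Mallat \cite{mallat} introduced the scattering transform as a model in which it can be proved. The transform alternates wavelet convolutions with the complex modulus and then takes a local average. With applications to quantum chemistry in mind, Chua, Hirn and Little \cite{CHL} replaced the average by an $\Lb^q(\R^n)$ norm. The subject of this paper is their stability theorem.

We begin by recalling the transform. Let $\psi:\R^n\to\C$ be twice differentiable, with
\begin{equation}\label{eq:psi}
\int_{\R^n}\psi(x)\,dx=0,\qquad |\psi(x)|+|\nabla\psi(x)|+|D^2\psi(x)|\le A(1+|x|)^{-n-3}.
\end{equation}
For $t>0$, put $\psi_t(x)=t^{-n}\psi(x/t)$, $W_tf=f\ast\psi_t$ and $U_tf=|W_tf|$. The $m$-layer nonwindowed scattering transform of $f\in\Lb^q(\R^n)$ is
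\begin{equation*}
S_q^mf(t_1,\dots,t_m):=\|U_{t_m}\cdots U_{t_1}f\|_q .
\end{equation*}
It is measured in $\Lb^2(\nu^m)$, where $\nu$ is one of two measures on $(0,\infty)$:
\begin{equation}\label{eq:nu}
d\nu=\frac{dt}{t}\quad\text{(continuous scales)},\qquad\qquad \nu=\sum_{j\in\Z}\delta_{2^j}\quad\text{(dyadic scales)}.
\end{equation}
A deformation $\tau:\R^n\to\R^n$ acts by $L_\tau f(x)=f(x-\tau(x))$. Write $\osc\tau=\sup_{x,y}|\tau(x)-\tau(y)|$ and
\begin{equation*}
\kappa(\tau):=\|D\tau\|_\infty\left(\log\frac{\osc\tau}{\|D\tau\|_\infty}\vee1\right)+\|D^2\tau\|_\infty ,
\end{equation*}
with $\kappa(\tau)=0$ for constant $\tau$. The main theorem of \cite{CHL} (Theorem 16 there for $q=2$; Theorem 21 and Corollary 22 for $1<q<2$) states that
\begin{equation}\label{eq:CHL}
\|S_q^mf-S_q^mL_\tau f\|_{\Lb^2(\nu^m)}\le C_m\left(\|D\tau\|_\infty+\kappa(\tau)^{1-\delta}\right)\|f\|_q
\end{equation}
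for $\tau\in C^2$ with $\|D\tau\|_\infty\le\frac1{2n}$. Here $\delta=0$ if $q=2$, while $\delta\in(0,1)$ is an interpolation exponent if $q<2$.

The difficulty lies in summing the commutators $[W_t,L_\tau]=W_tL_\tau-L_\tau W_t$ over all scales. For $q=2$, the proof in \cite{CHL} follows \cite[Lemma 2.14]{mallat}. It divides the operator into three ranges of scales, decomposes the kernel in two different ways, imports the kernel and almost orthogonality estimates of \cite[Appendix E]{mallat}, and applies a continuous form of Cotlar's lemma. The case $q<2$ then requires vector-valued Calder\'on--Zygmund theory and Marcinkiewicz interpolation, which causes the loss $\delta$.

Later work has extended the commutator bound in other directions. Nicola and Trapasso \cite{NT} refine Mallat's argument to allow $\tau\in C^{1+\alpha}$, and raise the question of Lipschitz $\tau$. Getter and Trapasso \cite{GT} treat planar wave-packet filters on $\Lb^2$-Sobolev spaces, using paradifferential estimates for Lipschitz transport fields. Chung \cite{chung} applies the $T(1)$ theorem to the first order deformation error of a dyadic shift on the line. Related estimates for bi-Lipschitz changes of variables appear in \cite{DGTZ,EM}.

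Our proof runs as follows. Up to a term that is itself a wavelet transform, the commutator at scale $t$ is given by an integral operator $K_t$ whose kernel is a bump of width $t$ and mass $O(\|D\tau\|_\infty)$. Such an operator is close to smoothing at scale $t$ followed by multiplication by the function $K_t1$. The error is controlled by the gradient of the heat flow, and it is square summable over all scales because the heat flow dissipates the $\Lb^q$ norm. It remains to bound $\|K_t1\|_\infty$, and $\kappa(\tau)$ then comes from one scalar integral.

The devices used here are classical, and our contribution is to apply them to this problem. The reduction to a commutator and the induction over layers come from \cite{mallat,CHL}. Subtracting $K_t1$ times an average is the idea of Coifman and Meyer \cite{CM} that underlies the square function theorems of Christ and Journ\'e \cite{CJ} and Semmes \cite{semmes}. The dissipation identity is Stein's approach to the $g$-function \cite[Chapter II]{steintopics}, and Ivanovici and Planchon \cite{IP} note that it needs no maximal inequality when the spatial norm is taken first. Section \ref{sec:lip} adapts the Carleson measure argument of \cite{carleson,FS}. We prove what we need and quote no theorem from these works.

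Section \ref{sec:notation} fixes notation. Sections \ref{sec:bounded} and \ref{sec:C2} contain the whole proof of \eqref{eq:CHL}. Sections \ref{sec:lip} and \ref{sec:rot} are supplements on Lipschitz deformations and on rotations. The results are the following:
\begin{itemize}
\item Theorem \ref{thm:main} proves \eqref{eq:CHL} for all $1<q\le2$ and all $\delta\in[0,1)$, including $\delta=0$. Beyond calculus and the heat equation, it uses only the inequalities of H\"older, Minkowski, Young and Hardy.
\item Theorem \ref{thm:lip} improves the right side of \eqref{eq:CHL} to $C_m\|D\tau\|_\infty\|f\|_q$ and requires only that $\tau$ be Lipschitz. It also uses the Hardy--Littlewood maximal theorem.
\item Corollary \ref{cor:rot} gives the same bounds for rotation equivariant and rotation invariant transforms.
\end{itemize}

\section{Notation and Elementary Facts}\label{sec:notation}

Throughout, $1<q\le2$, the wavelet $\psi$ satisfies \eqref{eq:psi}, and $\nu$ is either measure in \eqref{eq:nu}. Constants $C$ depend only on $n$, $q$ and $A$, and constants $C_m$ may also depend on $m$. Matrices carry the operator norm, and $\Delta$ is the Laplacian.

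\subsection{Function Spaces}

For a family $F=(F_{t_1,\dots,t_m})$ of functions in $\Lb^q(\R^n)$, define
\begin{equation*}
\|F\|_{2,q}:=\left(\int\|F_{t_1,\dots,t_m}\|_q^2\,d\nu^m\right)^{1/2}.
\end{equation*}
Suppose that $\omega\ge0$ and that $\omega(t)/t$ is nonincreasing. Then $\omega(2^j)\le2\omega(t)$ for $t\in[2^{j-1},2^j]$, so for both choices of $\nu$,
\begin{equation}\label{eq:dyadic}
\int\omega^2\,d\nu\le\frac4{\log2}\int_0^\infty\omega(t)^2\,\frac{dt}t .
\end{equation}
We also use Hardy's inequality \cite[Theorem 327]{HLP}: for measurable $E\ge0$,
\begin{equation}\label{eq:hardy}
\int_0^\infty\left(\frac1r\int_0^rE(s)\,ds\right)^2dr\le4\int_0^\infty E(s)^2\,ds .
\end{equation}
Kernels will be compared with $\rho_t(z):=t^{-n}(1+|z|/t)^{-n-2}$, which satisfies $\int\rho_t\le C$ and $\int|z|\rho_t(z)\,dz\le Ct$.

\subsection{Deformations}

We always assume that $\tau$ is Lipschitz, with $\eps:=\|D\tau\|_\infty\le\frac12$. A reader interested only in \eqref{eq:CHL} may take $\tau\in C^2$. Put $\gamma(x)=x-\tau(x)$ and $J=\det D\gamma$. By the contraction principle, $\gamma$ is a bijection of $\R^n$. Moreover,
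\begin{equation*}
|\gamma(x)-\gamma(y)|\ge\tfrac12|x-y|,\qquad(1-\eps)^n\le J\le(1+\eps)^n .
\end{equation*}
The change of variables formula reads $\int J\,L_\tau g=\int g$ for $g\in\Lb^1(\R^n)$; for bi-Lipschitz $\gamma$, see \cite[Section 3.3]{EG}. Consequently,
\begin{equation}\label{eq:L}
|J-1|\le C\eps,\qquad\bigl|\|L_\tau f\|_q-\|f\|_q\bigr|\le C\eps\|f\|_q,\qquad|\psi_t(\gamma(x)-\gamma(y))|\le C\rho_t(x-y),
\end{equation}
and
\begin{equation}\label{eq:LW}
L_\tau W_tf(x)=\int_{\R^n}\psi_t(\gamma(x)-\gamma(y))\,J(y)\,L_\tau f(y)\,dy .
\end{equation}

\begin{remark}
Our conventions agree with those of \cite{CHL}, where $\osc\tau$ is written $\|\Delta\tau\|_\infty$. The continuous transform there uses the filters $t^{n/2}\psi_t$ and the measure $dt/t^{n+1}$ in each layer. The powers of $t$ cancel, so the left side of \eqref{eq:CHL} is the same. The condition $\|D\tau\|_\infty\le\frac1{2n}$ implies $\eps\le\frac12$ even if it is read entrywise, and a change of norms alters $\kappa(\tau)$ only by a dimensional factor.
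\end{remark}

\section{The Wavelet Transform is a Bounded Operator}\label{sec:bounded}

In this section we prove one kernel estimate, which will bound both the wavelet transform and the commutator. Let $P_s=e^{s\Delta}$ be convolution with $(4\pi s)^{-n/2}e^{-|x|^2/4s}$. For $h\in\Lb^q(\R^n)$, define
\begin{equation*}
E_h(s):=\|\nabla P_sh\|_q,\qquad\omega_h(t):=\frac1t\int_0^{t^2}E_h(s)\,ds .
\end{equation*}
Since $P_s$ commutes with $\nabla$ and contracts $\Lb^q(\R^n)$, the function $E_h$ is nonincreasing. Hence its mean $\omega_h(t)/t$ over $(0,t^2)$ is nonincreasing, and $tE_h(t^2)\le\omega_h(t)$.

\begin{lemma}\label{lem:heat}
For every $h\in\Lb^q(\R^n)$, we have $\int\omega_h^2\,d\nu\le C\|h\|_q^2$.
\end{lemma}

\begin{proof}
Splitting $h$ into four parts, we may assume that $h\ge0$ and $h\ne0$. Then $u=P_sh$ is smooth and positive for $s>0$, and $u$, $\nabla u$ and $\partial_su=\Delta u$ lie in $\Lb^q(\R^n)$. In particular, $u^{q-1}\nabla u$ and $u^{q-1}\Delta u$ are integrable, so we may integrate by parts:
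\begin{equation*}
-\frac d{ds}\|u\|_q^2=-2\|u\|_q^{2-q}\int u^{q-1}\Delta u=2(q-1)\|u\|_q^{2-q}\int u^{q-2}|\nabla u|^2\ge2(q-1)\|\nabla u\|_q^2 .
\end{equation*}
The last step is H\"older's inequality applied to $|\nabla u|^q=(u^{q-2}|\nabla u|^2)^{q/2}(u^q)^{1-q/2}$. Integrating in $s$ gives $2(q-1)\int_0^\infty E_h^2\le\|h\|_q^2$. By the substitution $r=t^2$ and \eqref{eq:hardy},
\begin{equation*}
\int_0^\infty\omega_h(t)^2\,\frac{dt}t=\frac12\int_0^\infty\left(\frac1r\int_0^rE_h(s)\,ds\right)^2dr\le\frac{\|h\|_q^2}{q-1}.
\end{equation*}
Now apply \eqref{eq:dyadic}.
\end{proof}

\begin{lemma}\label{lem:kernel}
Fix $t>0$. Let $Kh(x)=\int k(x,y)h(y)\,dy$, where $k$ is continuous, is Lipschitz in $y$, and satisfies
\begin{equation*}
|k(x,y)|+t|\nabla_yk(x,y)|\le B\rho_t(x-y)
\end{equation*}
for every $x$ and almost every $y$. Then for every $h\in\Lb^q(\R^n)$,
\begin{equation*}
\|Kh-(K1)\,P_{t^2}h\|_q\le CB\,\omega_h(t).
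\end{equation*}
\end{lemma}

\begin{proof}
Put $u=P_{t^2}h$ and $V=\int_0^{t^2}\nabla P_sh\,ds$, so that $t\|\nabla u\|_q\le\omega_h(t)$ and $\|V\|_q\le t\,\omega_h(t)$. The heat equation gives $h=u-\dv V$ in the sense of distributions. Both $V$ and $\dv V$ lie in $\Lb^q(\R^n)$, while $k(x,\cdot)$ and its gradient lie in the dual space. Integration by parts therefore gives
\begin{equation*}
Kh(x)-K1(x)\,u(x)=\int k(x,y)\bigl(u(y)-u(x)\bigr)\,dy+\int\nabla_yk(x,y)\cdot V(y)\,dy .
\end{equation*}
By Minkowski's inequality, the first term has $\Lb^q$ norm at most
\begin{equation*}
B\int\rho_t(z)\,\|u(\cdot-z)-u\|_q\,dz\le B\|\nabla u\|_q\int|z|\rho_t(z)\,dz\le CB\,\omega_h(t).
\end{equation*}
By Young's inequality, the second has norm at most $CBt^{-1}\|V\|_q\le CB\,\omega_h(t)$.
\end{proof}

\begin{corollary}\label{cor:W}
There is a constant $\Lambda=\Lambda(n,q,A)$ such that $\|W_tf\|_{2,q}\le\Lambda\|f\|_q$ for all $f\in\Lb^q(\R^n)$. Consequently, $\|S_q^mf\|_{\Lb^2(\nu^m)}\le\Lambda^m\|f\|_q$.
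\end{corollary}

\begin{proof}
Since $W_t1=0$, Lemma \ref{lem:kernel} gives $\|W_tf\|_q\le C\omega_f(t)$, and Lemma \ref{lem:heat} gives the first claim. For the second, apply the first in the variables $t_m,\dots,t_1$ in turn.
\end{proof}

\section{Stability to $C^2$ Diffeomorphisms}\label{sec:C2}

\subsection{The Commutator}

Let $K_t$ be the integral operator with kernel
\begin{equation*}
k_t(x,y):=\psi_t(\gamma(x)-\gamma(y))-\psi_t(x-y),
\end{equation*}
and let $a_t:=K_t1$. Because $\psi$ has mean zero, both $\int\psi_t(x-y)\,dy$ and $\int\psi_t(\gamma(x)-\gamma(y))J(y)\,dy$ vanish. Thus, for every number $c$,
\begin{equation}\label{eq:a}
a_t(x)=\int_{\R^n}\psi_t(\gamma(x)-\gamma(y))\,\bigl(1-cJ(y)\bigr)\,dy .
\end{equation}

\begin{lemma}\label{lem:reduce}
We have $\|a_t\|_\infty\le C\min\{\eps,\,t^{-1}\osc\tau\}$. Moreover, if $f\in\Lb^q(\R^n)$ and $h=J\,L_\tau f$, then $\|h\|_q\le C\|f\|_q$ and
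\begin{equation}\label{eq:reduce}
\|[W_t,L_\tau]f\|_{2,q}\le C\eps\|f\|_q+\|a_t\,P_{t^2}h\|_{2,q}.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=x-y$ and $w=\tau(x)-\tau(y)$. Then
\begin{equation*}
k_t=\psi_t(z-w)-\psi_t(z),\qquad\nabla_yk_t=\nabla\psi_t(z)-\nabla\psi_t(z-w)+D\tau(y)^{T}\nabla\psi_t(z-w).
\end{equation*}
Since $|w|\le\eps|z|\le|z|/2$, every point of the segment from $z$ to $z-w$ has modulus at least $|z|/2$. The mean value inequality and \eqref{eq:psi} give
\begin{equation*}
|k_t|\le C\,\frac{|w|}{t+|z|}\,\rho_t(z),\qquad t|\nabla_yk_t|\le C\left(\frac{|w|}{t+|z|}+\eps\right)\rho_t(z).
\end{equation*}
Now $|w|/(t+|z|)\le\min\{\eps,\,t^{-1}\osc\tau\}$. This proves the bound on $a_t$, and it shows that Lemma \ref{lem:kernel} applies to $K_t$ with $B=C\eps$.

By \eqref{eq:L}, we have $\|h\|_q\le C\|f\|_q$ and $\|(J-1)L_\tau f\|_q\le C\eps\|f\|_q$. Formula \eqref{eq:LW} says that $L_\tau W_tf=K_th+W_th$, so
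\begin{equation*}
L_\tau W_tf-W_tL_\tau f=W_t\bigl((J-1)L_\tau f\bigr)+\bigl(K_th-a_t\,P_{t^2}h\bigr)+a_t\,P_{t^2}h .
\end{equation*}
In the norm $\|\cdot\|_{2,q}$, the first term is at most $C\eps\|f\|_q$ by Corollary \ref{cor:W}. The same holds for the second by Lemmas \ref{lem:heat} and \ref{lem:kernel}.
\end{proof}

\begin{proposition}\label{prop:C2}
If $\tau\in C^2$ and $\eps\le\frac12$, then $\|[W_t,L_\tau]f\|_{2,q}\le C\min\{1,\kappa(\tau)\}\,\|f\|_q$ for all $f\in\Lb^q(\R^n)$.
\end{proposition}

\begin{proof}
The bound $C\|f\|_q$ follows from Corollary \ref{cor:W} and \eqref{eq:L}, and translations commute with $W_t$. So assume that $0<\kappa(\tau)<\infty$, and put $H=\|D^2\tau\|_\infty$. Since $J$ is a polynomial in the bounded entries of $D\tau$ and $J\ge2^{-n}$, we have $|1-J(y)/J(x)|\le CH|x-y|$. Taking $c=1/J(x)$ in \eqref{eq:a} and using \eqref{eq:L} gives $|a_t(x)|\le CHt$. Together with Lemma \ref{lem:reduce}, this yields
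\begin{equation*}
\|a_t\|_\infty\le C\omega(t),\qquad\omega(t):=\min\{Ht,\ \eps,\ t^{-1}\osc\tau\}.
\end{equation*}
With $T=\max\{1,\,\eps^{-1}\osc\tau\}$,
\begin{equation*}
\int_0^\infty\omega(t)^2\,\frac{dt}t\le\int_0^1H^2t\,dt+\int_1^T\eps^2\,\frac{dt}t+\int_T^\infty\frac{(\osc\tau)^2}{t^3}\,dt\le\frac{H^2}2+\eps^2\log T+\frac{\eps^2}2\le2\kappa(\tau)^2 .
\end{equation*}
Since $\omega(t)/t$ is nonincreasing and $\|P_{t^2}h\|_q\le\|h\|_q$, inequality \eqref{eq:dyadic} bounds the last term of \eqref{eq:reduce} by $C\kappa(\tau)\|f\|_q$. Finally, $\eps\le\kappa(\tau)$.
\end{proof}

\subsection{The $m$-Layer Transform}

\begin{theorem}\label{thm:main}
Let $1<q\le2$ and $m\ge1$, let $\psi$ satisfy \eqref{eq:psi}, and let $\nu$ be either measure in \eqref{eq:nu}. There is a constant $C_m$, depending only on $m$, $n$, $q$ and $A$, such that
\begin{equation*}
\|S_q^mf-S_q^mL_\tau f\|_{\Lb^2(\nu^m)}\le C_m\min\{1,\kappa(\tau)\}\,\|f\|_q
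\end{equation*}
for all $f\in\Lb^q(\R^n)$ and all $\tau\in C^2(\R^n;\R^n)$ with $\|D\tau\|_\infty\le\frac12$. In particular, \eqref{eq:CHL} holds for every $\delta\in[0,1)$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be any constant such that $\|[W_t,L_\tau]g\|_{2,q}\le\Gamma\|g\|_q$ for all $g\in\Lb^q(\R^n)$. Put
\begin{equation*}
F_k=U_{t_k}\cdots U_{t_1}f,\qquad G_k=U_{t_k}\cdots U_{t_1}L_\tau f,\qquad d_k=\|G_k-L_\tau F_k\|_{2,q},
\end{equation*}
with $F_0=f$, $G_0=L_\tau f$ and $d_0=0$. The modulus is $1$-Lipschitz and commutes with $L_\tau$, so pointwise
\begin{equation*}
|G_k-L_\tau F_k|\le\bigl|W_{t_k}(G_{k-1}-L_\tau F_{k-1})\bigr|+\bigl|[W_{t_k},L_\tau]F_{k-1}\bigr| .
\end{equation*}
Take norms in $x$, then in $t_k$, and then in the remaining scales. Corollary \ref{cor:W} gives $d_k\le\Lambda d_{k-1}+\Gamma\Lambda^{k-1}\|f\|_q$, whence $d_m\le m\Lambda^{m-1}\Gamma\|f\|_q$. By \eqref{eq:L},
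\begin{equation*}
|S_q^mL_\tau f-S_q^mf|=\bigl|\|G_m\|_q-\|F_m\|_q\bigr|\le\|G_m-L_\tau F_m\|_q+C\eps\|F_m\|_q .
\end{equation*}
Therefore
\begin{equation}\label{eq:cascade}
\|S_q^mf-S_q^mL_\tau f\|_{\Lb^2(\nu^m)}\le\bigl(m\Lambda^{m-1}\Gamma+C\Lambda^m\eps\bigr)\|f\|_q .
\end{equation}
By Proposition \ref{prop:C2} we may take $\Gamma=C\min\{1,\kappa(\tau)\}$. Both claims follow, since $\eps\le\min\{1,\kappa(\tau)\}\le\kappa(\tau)^{1-\delta}$.
\end{proof}

\section{Stability to Lipschitz Deformations}\label{sec:lip}

The proof of \eqref{eq:CHL} is complete. The logarithm and the second derivative entered only when we replaced $a_t$ by its supremum, and we now show that neither is needed. For $h\in\Lb^q(\R^n)$, let
\begin{equation*}
h^*(z):=\sup\{|P_{t^2}h(x)|:\ t>0,\ |x-z|<t\}.
\end{equation*}
Comparing the two Gaussian kernels shows that $|P_{t^2}h(x)|\le CP_{2t^2}|h|(z)$ when $|x-z|<t$. The function $\sup_sP_s|h|$ is dominated by the Hardy--Littlewood maximal function of $h$, and the maximal operator is bounded on $\Lb^q(\R^n)$ for $q>1$ \cite[Chapter III, Theorem 2; Chapter I, Theorem 1]{steinSI}. Hence $\|h^*\|_q\le C\|h\|_q$.

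\begin{proposition}\label{prop:lip}
If $\tau$ is Lipschitz and $\eps\le\frac12$, then $\|[W_t,L_\tau]f\|_{2,q}\le C\eps\|f\|_q$ for all $f\in\Lb^q(\R^n)$.
\end{proposition}

\begin{proof}
Let $h=J\,L_\tau f$ and $u_t=P_{t^2}h$. By Lemma \ref{lem:reduce}, it suffices to show that $\|a_tu_t\|_{2,q}\le C\eps\|h\|_q$.

Fix $\lambda>0$. The set $\Omega=\{h^*>\lambda\}$ is open and has finite measure. Put $d(x)=\dist(x,\R^n\setminus\Omega)$. If $|u_t(x)|>\lambda$, then $\Omega$ contains the open ball of radius $t$ about $x$, so $x\in\Omega$ and $t\le d(x)$.

Take $c=1$ in \eqref{eq:a} and split the integral between $\Omega$ and its complement. Define $b$ by $J\,L_\tau b=(1-J)\mathbf 1_\Omega$, so that $\|b\|_2^2\le C\eps^2|\Omega|$. By \eqref{eq:LW}, the integral over $\Omega$ equals $L_\tau W_tb(x)$. For $x\in\Omega$, the integral over the complement is at most $C\eps\int_{|z|\ge d(x)}\rho_t(z)\,dz\le C\eps\,(t/d(x))^2$ in modulus, by \eqref{eq:L}. Using Corollary \ref{cor:W} and \eqref{eq:L} with exponent $2$, we obtain
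\begin{equation*}
\iint_{\{|u_t(x)|>\lambda\}}|a_t(x)|^2\,dx\,d\nu(t)\le2\int\|L_\tau W_tb\|_2^2\,d\nu(t)+C\eps^2\int_\Omega\int_{t\le d(x)}\frac{t^4}{d(x)^4}\,d\nu(t)\,dx\le C\eps^2|\Omega| .
\end{equation*}
Multiplying by $q\lambda^{q-1}$ and integrating over $\lambda>0$ gives
\begin{equation*}
\iint|a_t|^2|u_t|^q\,dx\,d\nu(t)\le C\eps^2\|h^*\|_q^q\le C\eps^2\|h\|_q^q .
\end{equation*}
Finally, H\"older's inequality for the measure $|u_t|^q\,dx$ gives $\|a_tu_t\|_q^2\le\|u_t\|_q^{2-q}\int|a_t|^2|u_t|^q\,dx$. Since $\|u_t\|_q\le\|h\|_q$, integrating in $t$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $q$, $m$, $\psi$ and $\nu$ be as in Theorem \ref{thm:main}. For every $f\in\Lb^q(\R^n)$ and every Lipschitz $\tau$ with $\|D\tau\|_\infty\le\frac12$,
\begin{equation*}
\|S_q^mf-S_q^mL_\tau f\|_{\Lb^2(\nu^m)}\le C_m\|D\tau\|_\infty\|f\|_q .
\end{equation*}
\end{theorem}

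\begin{proof}
The derivation of \eqref{eq:cascade} did not use second derivatives of $\tau$, and Proposition \ref{prop:lip} allows $\Gamma=C\eps$.
\end{proof}

\begin{remark}
Taking $\tau(x)=cx$ recovers the dilation bounds of \cite[Theorem 12 and Corollary 13]{CHL}. Dilations also show that the first power of $\|D\tau\|_\infty$ is optimal for continuous scales. Indeed, for $0<c\le\frac12$, the dilation invariance of $dt/t$ gives $\|S_q^mL_\tau f\|=(1-c)^{-n/q}\|S_q^mf\|$, so the left side in Theorem \ref{thm:lip} is at least $(nc/q)\|S_q^mf\|$.
\end{remark}

\section{Rotation Equivariant and Invariant Transforms}\label{sec:rot}

Let $\mu$ be the Haar probability measure on $\SO(n)$, and write $\mathbf t=(t_1,\dots,t_m)$. Following \cite[Section 6.1]{CHL}, let $\mathfrak S_q^mf(\mathbf t,R_1,\dots,R_m)$ be $S_q^mf(\mathbf t)$ computed with the wavelet $\psi(R_k^{-1}\cdot)$ in layer $k$. Replacing $f$ by $f(Q^{-1}\cdot)$ with $Q\in\SO(n)$ replaces each $R_k$ by $Q^{-1}R_k$. Hence
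\begin{equation*}
\mathscr S_q^mf(\mathbf t,R_2,\dots,R_m):=\left(\int_{\SO(n)}\mathfrak S_q^mf(\mathbf t,R,RR_2,\dots,RR_m)^2\,d\mu(R)\right)^{1/2}
\end{equation*}
is rotation invariant. It is a variant of the operator in \cite[Section 6.2]{CHL}, normalized to be homogeneous of degree one in $f$.

\begin{corollary}\label{cor:rot}
Theorems \ref{thm:main} and \ref{thm:lip} hold for $\mathfrak S_q^m$ in $\Lb^2(\nu^m\times\mu^m)$ and for $\mathscr S_q^m$ in $\Lb^2(\nu^m\times\mu^{m-1})$.
\end{corollary}

\begin{proof}
Every rotation of $\psi$ satisfies \eqref{eq:psi} with the same $A$, and the proof of \eqref{eq:cascade} allows a different wavelet in each layer. The bounds therefore hold uniformly in $(R_1,\dots,R_m)$. Squaring and integrating gives the claim for $\mathfrak S_q^m$. By the reverse triangle inequality in $\Lb^2(\mu)$ and the invariance of $\mu$, the norm of $\mathscr S_q^mf-\mathscr S_q^mL_\tau f$ is at most that of $\mathfrak S_q^mf-\mathfrak S_q^mL_\tau f$.
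\end{proof}

\section{Conclusion}

For $1<q\le2$, both the boundedness and the stability of the nonwindowed scattering transform follow from Lemmas \ref{lem:heat} and \ref{lem:kernel}. As in \cite{CHL}, our constants depend on the depth, so we do not obtain the infinite depth Lipschitz estimate for the windowed transform proposed in \cite{NT}.

The restriction $q>1$ is necessary, even for inputs in the Hardy space, as the authors of \cite{CHL} expected. To see this, let $\psi\ne0$. For $g\in\Lb^1(\R^n)$,
\begin{equation*}
\Bigl\|g\ast\psi_t-\psi_t\int g\Bigr\|_1\le\int|g(y)|\,\|\psi(\cdot-y/t)-\psi\|_1\,dy\longrightarrow0\qquad(t\to\infty),
\end{equation*}
so $S_1^1g(t)\to\|\psi\|_1\,|\int g|$. If $\tau\in C^2$ and $J$ is not constant, there is $f\in C_c^\infty(\R^n)$ with $\int f=0$ and $\int L_\tau f=\int f/(J\circ\gamma^{-1})\ne0$. This $f$ lies in the Hardy space. However, $S_1^1L_\tau f-S_1^1f$ has a nonzero limit as $t\to\infty$, and so it does not belong to $\Lb^2(\nu)$.

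\end{document}
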